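# The sharp Sobolev threshold for axisymmetric MHD with only vertical viscosity

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the three-dimensional MHD equations with only vertical viscosity and no resistivity, for a swirl-free axisymmetric velocity and a purely toroidal magnetic field. Jiu, Yu and Zheng proved global existence and uniqueness for large data in $H^s$, $s>5/2$. We prove global well-posedness in $H^s$ for every $s\ge2$, and we show that the exponent $2$ is optimal. We also obtain unique global solutions for much rougher data, which allow non-Lipschitz velocities and discontinuous magnetic fields.

## 1. Introduction

Write $x=(x_h,z)\in\mathbb R^2\times\mathbb R$ and $r=|x_h|$. We consider

$$
\begin{aligned}
&\partial_tu+u\cdot\nabla u-\partial_z^2u+\nabla P=b\cdot\nabla b,\\
&\partial_tb+u\cdot\nabla b=b\cdot\nabla u,\qquad \operatorname{div}u=\operatorname{div}b=0 .
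\end{aligned}\tag{1.1}
$$

A field is *poloidal* if it has the form $u^r(r,z)e_r+u^z(r,z)e_z$, and *toroidal* if it has the form $f^\theta(r,z)e_\theta$. A pair $(u,b)$ is *admissible* if $u$ is poloidal and divergence free and $b$ is toroidal. The vorticity $\omega=\operatorname{curl}u$ is then toroidal.

### Previous results

For (1.1), the best large-data theorem known to us is that of Jiu, Yu and Zheng [JYZ]: admissible data in $H^s\times H^s$, $s>5/2$, generate unique global solutions. The results at lower regularity use additional dissipation.

- **Full viscosity.** Lei [Le] treated $H^2$ data with $b_0/r\in L^\infty$. Ai and Li [AL] treated $(u_0,b_0)\in H^1\times H^2$ with $\omega_0/r\in L^2$.
- **Vertical viscosity and vertical resistivity.** Wang and Guo [WG] treated $H^2$ data with $b_0/r\in L^\infty$. Abidi, Gui and Ke [AGK], extending the work of Abidi and Paicu [AP] on $b=0$, proved existence in Lorentz spaces. Their uniqueness theorem requires, among other conditions, $\partial_r\omega_0^\theta\in L^{3/2}$ and $b_0^\theta,\ b_0^\theta/r\in\dot H^1$.

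With full viscosity and no resistivity, local existence and uniqueness hold in $H^s$ for $s>3/2$ [FMRR]. Norm inflation for that system is proved in [CNY, Wa].

### New results

A *solution* on $[0,T]$ is an admissible pair that solves (1.1) in distributions and satisfies
$$u,b\in C([0,T];L^2),\qquad u\in L^\infty(0,T;H^1),\qquad u^r/r\in L^1(0,T;L^\infty).$$
Uniqueness always refers to this class.

**Theorem A.** *Let $s\ge2$. Every admissible $(u_0,b_0)\in H^s\times H^s$ generates a unique global solution. For every $T>0$,*
$$
\begin{gathered}
u,b\in C([0,T];H^s),\qquad b^\theta/r\in C([0,T];H^{s-1}),\\
\partial_zu\in L^2(0,T;H^s),\qquad \nabla u\in L^1(0,T;L^\infty).
\end{gathered}
$$
*The map $(u_0,b_0)\mapsto(u,b)\in C([0,T];H^s\times H^s)$ is continuous, and it is bounded on bounded sets.*

Let $Y$ be the space of toroidal fields with finite norm $\|f\|_Y=\|f\|_2+\|f\|_\infty+\|f/r\|_2$.

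**Theorem B.** *Let $(u_0,b_0)\in L^2\times L^2$ be admissible. Suppose that, for some $\sigma>1/2$,*
$$\omega_0\in H^\sigma+Y,\qquad b_0/r\in L^4,\qquad b_0/\sqrt r\in L^\infty .$$
*Then there is a unique global solution, and $\partial_zu\in L^2(0,T;H^1)\cap L^1(0,T;L^\infty)$ for all $T$.*

This allows every admissible velocity in $H^s$, $s>3/2$, as well as vortex patches. No derivative of $b_0$ is required.

Throughout, *smooth* means belonging to $\bigcap_kH^k$. Let $\mathcal B_s$ be the completion of the smooth admissible pairs in the norm
$$\|u_0\|_{H^s}+\|b_0\|_{H^s}+\|b_0/r\|_4+\|b_0/\sqrt r\|_\infty .$$
For $s>3/2$, Theorem B applies to all data in $\mathcal B_s$.

**Theorem C.**

1. *Let $1/2\le s<2$ and $\delta>0$. There is a smooth admissible datum with $\|u_0\|_{H^s}+\|b_0\|_{H^s}<\delta$ and $\sup_{t\le\delta}\|b(t)\|_{H^s}>1/\delta$.*
2. *Let $3/2<s<2$. For a dense $G_\delta$ set of data in $\mathcal B_s$, the solution satisfies $b\notin L^\infty(0,T;H^s)$ for every $T>0$.*

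Thus, among all exponents at or above the scaling exponent $1/2$, **the problem is well posed in $H^s$ if and only if $s\ge2$.**

### Method

Below $H^2$, the quantity $\omega^\theta/r$ need not lie in $L^2$. We control it by a convex functional with a singular weight (Section 3). We then split the vorticity into a part that keeps its Sobolev regularity and a part that absorbs the Lorentz force (Section 4). The threshold $s=2$ is produced by thin jets on the axis (Section 7).

Several ideas come from earlier work.

- The equations for $b^\theta/r$ and $\omega^\theta/r$ are those of [Le].
- Bounds of order $\sqrt p$ for the vorticity in $L^p$, and vertical smoothing of $u$, appear in [DP, JYZ].
- Our uniqueness proof is of Yudovich type, like that of [LLT] for the Boussinesq system, and uses maximal functions along flows as in [CDL].
- Converting a large deformation into norm inflation by a high-frequency perturbation is due to Bourgain and Li [BL].

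## 2. Preliminaries

### The equations

Put $x^\perp=re_\theta$, $D_t=\partial_t+u\cdot\nabla$ and $m=\min(1,r)$. Define
$$\omega=\Omega x^\perp,\qquad b=\Pi x^\perp,\qquad V=u^r/r,\qquad \rho=\Pi^2,\qquad g=\rho x^\perp .$$
Then $|g|=|b|^2/r$ and $b\cdot\nabla b=-\rho x_h$. Moreover $f\cdot\nabla u=f\cdot\nabla u_h=Vf$ for toroidal $f$. Hence

$$D_t\Pi=0,\qquad (D_t-\partial_z^2)\Omega=-\partial_z\rho, \tag{2.1}$$

$$D_tb=Vb,\qquad D_tg=Vg,\qquad (D_t-\partial_z^2)\omega=V\omega-\partial_zg . \tag{2.2}$$

We also have

$$\partial_ru^r=-V-\partial_zu^z,\qquad \partial_ru^z=\partial_zu^r-\omega^\theta,\qquad u_h=-\nabla_h\Delta_h^{-1}\partial_zu^z. \tag{2.3}$$

The last identity bounds $\nabla u_h$ by $\partial_zu$ in $L^p$, $1<p<\infty$, and in Sobolev spaces.

The operator $\mathcal AF(x)=\int_0^1F(\lambda x_h,z)\lambda\,d\lambda$ has norm at most one on $L^\infty$ and on $H^\tau$, $\tau\ge0$. For toroidal $f$ we have $f^\theta/r=\mathcal A(\operatorname{curl}f)^z$, so

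$$\|f^\theta/r\|_{H^\tau}\lesssim\|f\|_{H^{\tau+1}}. \tag{2.4}$$

Set $\psi=\mathcal Au^z$. Then $u^z=2\psi+r\partial_r\psi$ and

$$V=-\partial_z\psi,\qquad -\Delta_5\psi=\Omega,\qquad \Delta_5=\partial_r^2+\tfrac3r\partial_r+\partial_z^2. \tag{2.5}$$

In particular $\|\psi\|_2\le\|u\|_2$, and $\|V\|_p\le\|\partial_zu\|_p$ for $p=2,\infty$.

### Inequalities

We use the fractional Hardy inequality in the horizontal variables:

$$\|r^{-\gamma}F\|_2\lesssim\||\nabla_h|^\gamma F\|_2\le\|F\|_2^{1-\gamma}\|\nabla F\|_2^\gamma,\qquad 0\le\gamma<1. \tag{2.6}$$

**Lemma 2.1.** *Let $f$ be smooth and toroidal, let $f^*(y,z)=f^\theta(e^y,z)$, and let $1/2<\sigma<1$. For every smooth $v$,*

$$\big\||v||f|\big\|_2\lesssim\|v\|_2^{1/2}\|\partial_zv\|_2^{1/2}\|\nabla f\|_2, \tag{2.7}$$

$$\|f^*\|_{C^{1/2}(\mathbb R^2)}\lesssim\|\nabla f\|_2+\|\nabla\partial_zf\|_2, \tag{2.8}$$

$$\|m^{1/2}f\|_\infty^2\lesssim\|f\|_{H^\sigma}\|\partial_zf\|_{H^\sigma}. \tag{2.9}$$

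*The same bounds hold for fields $f^r(r,z)e_r$.*

*Proof.* Since $|\nabla_hf|^2=|\partial_rf^\theta|^2+|f^\theta/r|^2$, we have $2\pi\|f^*\|^2_{L^2_zH^1_y}=\|\nabla_hf\|_2^2$. One-dimensional Sobolev embeddings give (2.8) and $\|f\|_{L^2_zL^\infty_h}\lesssim\|\nabla f\|_2$. Together with $\|v\|^2_{L^\infty_zL^2_h}\le2\|v\|_2\|\partial_zv\|_2$, this gives (2.7).

For (2.9), fix $z$. If $r\le1$, the rescaled trace theorem on a disc and the embedding $H^\sigma(\mathbb R^2)\subset L^4$ give
$$|f^\theta(r,z)|^2\lesssim r^{2\sigma-2}\|f\|^2_{\dot H^\sigma_h}+r^{-2}\|f\|^2_{L^2(|x_h|<r)}\lesssim r^{-1}\|f\|^2_{H^\sigma_h}.$$
If $r\ge1$, the trace theorem on an arc of length one gives $|f^\theta(r,z)|\lesssim\|f\|_{H^\sigma_h}$, uniformly in $r$. Finally, $\sup_z\|f\|^2_{H^\sigma_h}\le2\|f\|_{H^\sigma}\|\partial_zf\|_{H^\sigma}$. ∎

**Lemma 2.2.** *For a smooth axisymmetric scalar $F$,*
$$|F(x)|\lesssim\|F\|_2+\int_{|x-x'|<1}\frac{|\Delta_5F(x')|}{|x-x'|}\,dx' .$$

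*Proof.* Regard $F(r,z)$ as a function on $\mathbb R^4\times\mathbb R$, where $\Delta_5$ is the Laplacian. Truncating the fundamental solution gives
$$|F(\mathbf x)|\lesssim\int_{|\mathbf x-\mathbf x'|<1}\Big(\frac{|\Delta_5F(\mathbf x')|}{|\mathbf x-\mathbf x'|^3}+|F(\mathbf x')|\Big)d\mathbf x' .$$
In both dimensions, use the coordinates $(r',\vartheta,z')$, where $\vartheta\in(0,\pi)$ is the angle between the horizontal components of the two points. The distances then agree, and $d\mathbf x'=2\pi(r'\sin\vartheta)^2dx'\le2\pi|x-x'|^2dx'$. ∎

### Conventions

Fix $\sigma\in(1/2,1)$, which is no restriction in Theorem B. A smooth admissible datum has *size at most $K$* if $\omega_0=\omega_0^\sharp+\omega_0^\flat$, with smooth toroidal summands, and
$$\|u_0\|_2+\|b_0\|_2+\|\omega_0^\sharp\|_{H^\sigma}+\|\omega_0^\flat\|_Y+\|b_0/r\|_4+\|b_0/\sqrt r\|_\infty\le K .$$

By the classical energy method, such a datum has a local smooth admissible solution, which continues as long as its $H^3$ norm stays bounded; see [JYZ, Section 4].

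In Sections 3–5, $(u,b)$ is a smooth solution on $[0,T]$ with datum of size at most $K$. The letter $C$ denotes constants that depend only on $K,T,\sigma$ and are bounded for bounded $T$. The letter $\alpha$ denotes nonnegative functions of time with $\int_0^T\alpha\le C$. Both may change from line to line.

The energy identity gives

$$\|u\|_{L^\infty_tL^2}+\|b\|_{L^\infty_tL^2}+\|\partial_zu\|_{L^2_tL^2}\le C . \tag{2.10}$$

Also $\|\rho(t)\|_2=\|\Pi_0\|_4^2\le C$. Finally $\|g_0\|_Y\le C$, because $|g_0|^2\le\Pi_0^4$ for $r\le1$ and $|g_0|^2\le\|g_0\|_\infty|b_0|^2$ for $r\ge1$.

## 3. Control of radial stretching

**Proposition 3.1.** $\|V\|_{L^2(0,T;L^\infty)}\le C$.

*Proof.* Put $\mu=2-2\sigma\in(0,1)$. By (2.6),

$$\int m\Omega_0^2\le\int m^\mu\Omega_0^2\le2\|r^{-\sigma}\omega_0^\sharp\|_2^2+2\|\omega_0^\flat/r\|_2^2\le C. \tag{3.1}$$

**Step 1: a convex functional.** Let
$$W=m^{-5/4},\qquad S=W^2+\Omega^2,\qquad F(\Omega,W)=S^{3/5}-W^{6/5},$$
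$$\mathcal N=\int F\,dx,\qquad \mathcal D=\int S^{-2/5}|\partial_z\Omega|^2dx .$$
We have $F\approx m\Omega^2$ where $|\Omega|\le W$, and $F\approx|\Omega|^{6/5}$ where $|\Omega|\ge W$. Since $F\le m\Omega^2$ everywhere, $\mathcal N(0)\le C$. Direct calculation gives
$$F_{\Omega\Omega}=\tfrac65S^{-7/5}\big(W^2+\tfrac15\Omega^2\big)\approx S^{-2/5}\le1,$$
$$|WF_{W\Omega}|=\tfrac{24}{25}W^2|\Omega|S^{-7/5}\le W^{3/5}S^{-1/5}.$$

As a function of $x$, $F$ lies in $W^{1,1}$. So (2.1) yields
$$\mathcal N'+\int F_{\Omega\Omega}|\partial_z\Omega|^2=\int F_{\Omega\Omega}\,\rho\,\partial_z\Omega+\int F_W\,u\cdot\nabla W .$$
By (2.5), $u\cdot\nabla W=\frac54W\partial_z\psi\,\mathbf 1_{r<1}$. After integration by parts in $z$, the last integral equals $-\frac54\int_{r<1}\psi\,WF_{W\Omega}\,\partial_z\Omega$. The right side is therefore at most a constant times $\mathcal D^{1/2}(\|\rho\|_2+\|r^{-3/4}\psi\|_2)$. With $\Psi=\|\nabla\psi\|_2$, (2.6) and (2.10) give

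$$\mathcal N'+c\,\mathcal D\le C(1+\Psi^{3/2}) \tag{3.2}$$

for an absolute constant $c>0$.

Since $\Delta_5=\Delta+\frac2r\partial_r$, we have
$$\int\psi\Omega\,dx=\Psi^2+2\pi\int\psi(0,z)^2dz\ge\Psi^2.$$
Split the left side according to whether $|\Omega|>W$. Use (2.6) and the anisotropic Sobolev inequality $\|\psi\|_6\lesssim\|\nabla_h\psi\|_2^{2/3}\|\partial_z\psi\|_2^{1/3}$ to get
$$
\begin{aligned}
\Psi^2&\lesssim\mathcal N^{5/6}\|\psi\|_6+\mathcal N^{1/2}\|m^{-1/2}\psi\|_2\\
&\le C\mathcal N^{5/6}\Psi^{2/3}\|\partial_zu\|_2^{1/3}+C\mathcal N^{1/2}(1+\Psi^{1/2}).
\end{aligned}
$$
It follows that
$$\Psi^{3/2}\le C\big(1+\mathcal N^{15/16}\|\partial_zu\|_2^{3/8}+\mathcal N^{1/2}\big)\le\alpha\,(1+\mathcal N).$$
By (3.2) and Gronwall's lemma, $\sup_t\mathcal N+\int_0^T\mathcal D\le C$.

**Step 2: a bound for $\psi$.** Let $Q$ be any translate of the cylinder $\{|x_h|<1,\ |z|<1\}$. Since $W^{6/5}=m^{-3/2}$ is uniformly locally integrable, $\int_QS^{3/5}\le C$. Thus $\|\Omega\|_{L^{6/5}(Q)}\le C$, and Hölder's inequality gives
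$$\int_Q|\partial_z\Omega|^{6/5}\le\mathcal D^{3/5}\Big(\int_QS^{3/5}\Big)^{2/5}\le C\mathcal D^{3/5}.$$
Hence $\|\Omega\|_{L^{6/5}_hL^\infty_z(Q)}\le C(1+\mathcal D^{1/2})$. The kernel $|x|^{-1}\mathbf 1_{|x|<1}$ belongs to $L^6_hL^1_z$. Lemma 2.2 therefore gives $\|\psi\|_\infty\le C(1+\mathcal D^{1/2})$, so $\|\psi\|_\infty^2\le\alpha$.

**Step 3: a weighted $L^2$ estimate.** Multiply (2.1) by $m^\mu\Omega$ and use $V=-\partial_z\psi$:
$$\frac12\frac d{dt}\int m^\mu\Omega^2+\int m^\mu|\partial_z\Omega|^2=\mu\int_{r<1}m^\mu\psi\,\Omega\,\partial_z\Omega+\int m^\mu\rho\,\partial_z\Omega .$$
By Step 2 and (3.1), $\|m^{\mu/2}\partial_z\Omega\|_{L^2_tL^2}\le C$. Because $\mu<1$, we have, uniformly in $x$,
$$\int_{|x-x'|<1}\frac{m(x')^{-\mu}}{|x-x'|^2}dx'\le\pi\int_{|x_h-x_h'|<1}\frac{m(x')^{-\mu}}{|x_h-x_h'|}dx'_h\le C.$$
Now $\Delta_5V=\partial_z\Omega$. Lemma 2.2 and Cauchy–Schwarz give $\|V\|_\infty\le C(\|\partial_zu\|_2+\|m^{\mu/2}\partial_z\Omega\|_2)$. ∎

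Fix $\Lambda=\Lambda(K,T,\sigma)$ such that $\exp\int_0^T\|V\|_\infty dt\le\Lambda$. Let $X(t,a)$ be the flow of $u$, and let $R,Z$ be its radial and vertical components. Since $X_h=a_h\exp\int_0^tV(X)$, the flow preserves the angle and

$$\Lambda^{-1}|a_h|\le R(t,a)\le\Lambda|a_h| . \tag{3.3}$$

As $\rho$ is transported, $\|g(t)\|_Y\le C$.

## 4. Estimates for the velocity

### Splitting the vorticity

For toroidal $f$ and $G$, consider the linear equation

$$(D_t-\partial_z^2)f=Vf-\partial_zG . \tag{4.1}$$

Let $\omega^\sharp$ solve it with $G=0$ and datum $\omega_0^\sharp$. Let $\omega^\flat$ solve it with $G=g$ and datum $\omega_0^\flat$. Then $\omega=\omega^\sharp+\omega^\flat$.

Let $2\le p<\infty$ and $0\le\gamma\le2$. The function $\phi=r^{-\gamma/p}f^\theta$ satisfies
$$(D_t-\partial_z^2)\phi=(1-\gamma/p)V\phi-\partial_z(r^{-\gamma/p}G^\theta).$$
Multiply by $|\phi|^{p-2}\phi$, integrate the last term by parts, and absorb it using the dissipation. This gives
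$$\frac d{dt}\|\phi\|_p^2\le2\|V\|_\infty\|\phi\|_p^2+p\|r^{-\gamma/p}G\|_p^2 .$$
For $p=2$ we may keep $\|\partial_z\phi\|_2^2$ on the left. Since $\|r^{-\gamma/p}G\|_p\le\|G\|_Y$, we obtain

$$\|r^{-\gamma/p}\omega^\flat(t)\|_p\le C\sqrt p,\qquad 2\le p<\infty,\quad 0\le\gamma\le2. \tag{4.2}$$

Also $\omega^\sharp$ is bounded in $L^2\cap L^q$, where $q=6/(3-2\sigma)>3$. Consequently

$$\|\nabla u(t)\|_{L^2\cap L^q}+\|u(t)\|_\infty\le C,\qquad \|\partial_z\omega\|_{L^2_tL^2}\le C. \tag{4.3}$$

**Lemma 4.1.** *Smooth solutions of (4.1) satisfy*
$$\frac d{dt}\|f\|_{H^1}^2+\|\partial_zf\|_{H^1}^2\le\alpha\|f\|_{H^1}^2+C\|G\|_{H^1}^2 .$$

*Proof.* The $L^2$ part was proved above. Let $A=A(f)=(\partial_rf^\theta,\partial_zf^\theta,f^\theta/r)$, so that $|A|=|\nabla f|$. By (2.3),

$$
(D_t-\partial_z^2)A+\partial_zA(G)=
\begin{pmatrix}
(2V+\partial_zu^z)(A_1-A_3)+(\omega^\theta-\partial_zu^r)A_2\\
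\partial_zu^r(A_3-A_1)+(V-\partial_zu^z)A_2\\
0
\end{pmatrix}. \tag{4.4}
$$

Take the $L^2$ product with $A$. Up to absolute constants, the terms are bounded as follows.

- The terms containing $V$ are bounded by $\|V\|_\infty\|A\|_2^2$.
- The terms containing $\partial_zu$ are bounded, after integration by parts in $z$, by $\|u\|_\infty\|A\|_2\|\partial_zA\|_2$.
- The term containing $\omega^\theta$ is bounded by $\|\omega\|_2^{1/2}\|\partial_z\omega\|_2^{1/2}\|\partial_zA\|_2\|A\|_2$. Here we apply (2.7) to $\partial_zf$.
- The forcing term is bounded by $\|\nabla G\|_2\|\partial_zA\|_2$.

Young's inequality, Proposition 3.1 and (4.3) finish the proof. ∎

For $G=0$, the linear map $f_0\mapsto(f(t),\partial_zf)$ is therefore bounded from toroidal $H^k$ to $H^k\times L^2(0,T;H^k)$, for $k=0,1$. The toroidal fields are the range of the projection $f\mapsto\int_{O(2)}(\det O)\,O^{-1}f(Ox)\,dO$, which is bounded on every $H^\tau$. We may thus interpolate. Together with (2.9), this gives

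$$\|\omega^\sharp\|_{L^\infty_tH^\sigma}+\|\partial_z\omega^\sharp\|_{L^2_tH^\sigma}+\|m^{1/2}\omega^\sharp\|_{L^4_tL^\infty}\le C. \tag{4.5}$$

### A weighted modulus of continuity

Put $\ell(d)=\log(e+1/d)$.

**Proposition 4.2.** *We have*

$$\|\partial_zu\|_\infty+\|\nabla u_h\|_\infty+\|m^{-1/2}\partial_zu^r\|_\infty\le\alpha . \tag{4.6}$$

*Moreover, for $r,d>0$ and $z\in\mathbb R$,*

$$|u^z(r+d,z)-u^z(r,z)|\le\alpha\,d\,\big(m(r)^{-1/2}+\ell(d)\big). \tag{4.7}$$

*Proof.* **Step 1: $\|\partial_z^2u\|_6\le\alpha$.** Write $\partial_tu-\partial_z^2u=-\mathbb PH$, where $\mathbb P$ is the Leray projection and $H=u\cdot\nabla u+\rho x_h$. By (2.3),
$$|H|\lesssim|u|\big(|\partial_zu|+|V|+|\omega^\flat|\big)+|g|+|u^r||\omega^\sharp| .$$
All terms but the last are bounded in $L^2_tL^6$ by the estimates already proved. For the last one, note that
$$m^{-1/2}|u^r|\le|u|+|u|^{1/2}|V|^{1/2},$$
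which is bounded in $L^4_tL^6$ because $V$ is bounded in $L^2_tL^3$. With (4.5), this gives $\|H\|_{L^2_tL^6}\le C$.

We now use maximal regularity:
$$\Big\|\partial_z^2\int_0^te^{(t-t')\partial_z^2}F(t')\,dt'\Big\|_{L^2_tL^6}\lesssim\|F\|_{L^2_tL^6}.$$
This follows from the one-dimensional $L^6_{t,z}$ estimate, Fubini's theorem, and the independence of maximal regularity from the time exponent.

For the initial datum, (4.3) bounds $u_0$ in $W^{1,3}\cap L^\infty$. Hence $\|u_0(\cdot+ye_z)-u_0\|_6\le C|y|^{1/2}$, and so $\|\partial_z^2e^{t\partial_z^2}u_0\|_6\le Ct^{-3/4}$. This completes Step 1.

**Step 2: proof of (4.6).** By (2.3), $\|\nabla\partial_zu_h\|_6\lesssim\|\partial_z^2u\|_6$. The field $\partial_zu_h$ vanishes on the axis, so Morrey's inequality gives $|\partial_zu^r|\le\alpha\,r^{1/2}$.

Let $\Delta_j$ be the inhomogeneous Littlewood–Paley blocks. Let $\chi_j$ be a smooth cutoff to vertical frequencies $|\xi_z|\lesssim2^{j/2}$, and let $\mathcal K=\operatorname{curl}(-\Delta)^{-1}$. For $j\ge0$, the anisotropic Bernstein inequalities give
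$$
\begin{aligned}
\|\Delta_j\chi_j\partial_z\mathcal K\omega^\sharp\|_\infty&\lesssim2^{j(1/2-\sigma)}\|\partial_z\omega^\sharp\|_{H^\sigma},\\
\|\Delta_j\chi_j\partial_z\mathcal K\omega^\flat\|_\infty&\lesssim2^{j/3}\,2^{7j/12}\,2^{-j}\|\omega^\flat\|_6=2^{-j/12}\|\omega^\flat\|_6,\\
\|\Delta_j(1-\chi_j)\partial_zu\|_\infty&\lesssim2^{j/3}\,2^{-5j/12}\|\partial_z^2u\|_6=2^{-j/12}\|\partial_z^2u\|_6 .
\end{aligned}
$$
The block $j=-1$ is controlled by $\|u\|_2$. Summing in $j$ gives $\|\partial_zu\|_\infty\le\alpha$. The bound for $\nabla u_h$ follows from the first identity in (2.3).

**Step 3: proof of (4.7).** Average over the square $\Sigma=[r,r+d]\times[z,z+d]$. The left side of (4.7) is at most
$$2d\|\partial_zu\|_\infty+d^{-1}\iint_\Sigma|\partial_ru^z|\,dr\,dz .$$
By (2.3) and Hölder's inequality, this is at most
$$3d\|\partial_zu\|_\infty+d\,m(r)^{-1/2}\|m^{1/2}\omega^\sharp\|_\infty+d^{1-2/p}\|r^{-1/p}\omega^\flat\|_p .$$
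Take $p=2\ell(d)$, so that $d^{-2/p}\le e$. Then use (4.2), (4.5) and (4.6). ∎

## 5. Propagation of $H^s$ for $s\ge2$

**Proposition 5.1.** *If in addition $\|\omega_0\|_{H^1}+\|g_0\|_{H^1}\le K$, then*
$$\|\nabla u\|_{L^1_tL^\infty}+\|u\|_{L^\infty_tH^2}+\|\partial_zu\|_{L^2_tH^2}\le C .$$

*Proof.* Choose the splitting $\omega_0^\sharp=\omega_0$, $\omega_0^\flat=0$. Lemma 4.1 bounds $\omega^\sharp$ in $L^\infty_tH^1$ and $\partial_z\omega^\sharp$ in $L^2_tH^1$. By (2.8), $\|\omega^\sharp\|_\infty\le\alpha$. Then (2.3) and (4.6) give

$$\|\nabla u\|_\infty\le\alpha+C\|\omega^\flat\|_\infty . \tag{5.1}$$

Set $E=e+\|\omega^\flat\|_{H^1}^2+\|g\|_{H^1}^2$ and $E_1=\|\partial_z\omega^\flat\|_{H^1}^2$. The vector $A(g)$ satisfies (4.4) without diffusion or forcing. Together with Lemma 4.1, this gives
$$E'+E_1\le\big(\alpha+C\|\nabla u\|_\infty\big)E .$$

Let $\phi(y,z)=(\omega^\flat)^\theta(e^y,z)$. By (4.2) with $\gamma=2$, we have $\|\phi\|_{L^p(\mathbb R^2)}\le C\sqrt p$. Average $\phi$ over squares of side $d$ and use (2.8):
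$$\|\phi\|_\infty\le C\sqrt p\,d^{-2/p}+Cd^{1/2}(E+E_1)^{1/2}.$$
As in the Brezis–Gallouet inequality, take $d=(E+E_1)^{-1}$ and $p=2\log(E+E_1)$. Then

$$\|\omega^\flat\|_\infty\le C\sqrt{\log(E+E_1)}\le C\sqrt{\log E}+C\sqrt{E_1/E}. \tag{5.2}$$

It follows that $E'+\frac12E_1\le\alpha E\sqrt{\log E}$. Hence $\sup_tE+\int_0^TE_1\le C$. The Lipschitz bound now follows from (5.1) and (5.2). ∎

To obtain continuous dependence together with the higher estimates, we allow a frequency weight. Let $\varpi_{-1}=1$ and $\varpi_j\le\varpi_{j+1}\le2\varpi_j$, and put
$$\|f\|_{(\tau)}^2=\sum_{j\ge-1}2^{2j\tau}\varpi_j^2\|\Delta_jf\|_2^2 .$$
The choice $\varpi_j\equiv1$ gives a norm equivalent to that of $H^\tau$.

Let $T_fv=\sum_jS_{j-1}f\,\Delta_jv$ be Bony's paraproduct. For $\tau>0$ and $\operatorname{div}u=0$, we have the standard estimates [BCD, Chapter 2]

$$
\begin{aligned}
\|f_1f_2\|_{(\tau)}&\lesssim\|f_1\|_\infty\|f_2\|_{(\tau)}+\|f_2\|_\infty\|f_1\|_{(\tau)},\\
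|\langle u\cdot\nabla f,f\rangle_{(\tau)}|&\lesssim\|u\|_{W^{1,\infty}}\|f\|_{(\tau)}^2+\sum_i\|T_{\partial_if}u^i\|_{(\tau)}\|f\|_{(\tau)} .
\end{aligned}\tag{5.3}
$$

The second follows from the block estimate
$$\Big\|\Delta_j\Big(u\cdot\nabla f-\sum_iT_{\partial_if}u^i\Big)-S_{j-1}u\cdot\nabla\Delta_jf\Big\|_2\lesssim\|u\|_{W^{1,\infty}}\sum_{k\ge j-5}\|\Delta_kf\|_2 .$$
The constants in (5.3) do not depend on $\varpi$, since $\varpi_j\le32\varpi_k$ for $k\ge j-5$.

**Proposition 5.2.** *Let $s\ge2$ and $\|u_0\|_{(s)}+\|b_0\|_{(s)}\le M$. Then*
$$\sup_{t\le T}\big(\|u\|_{(s)}+\|b\|_{(s)}\big)+\int_0^T\big(\|\partial_zu\|_{(s)}^2+\|\nabla u\|_\infty\big)dt\le C(M,T,s).$$

*Proof.* The field $b_0\in H^2\subset C^{1/2}$ vanishes on the axis, so $\|b_0/\sqrt r\|_\infty\lesssim M$. By (2.4), $\|b_0/r\|_4\lesssim M$. Since $g_0=-e_z\times\operatorname{div}(b_0\otimes b_0)$, we also have $\|g_0\|_{(s-1)}\lesssim M^2$. Thus Proposition 5.1 applies, with $K$ depending only on $M$ and $s$.

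Apply (5.3) with $\tau=s-1$ to the equations for $f=\omega$ and $f=g$. We use
$$Vf=f\cdot\nabla u,\qquad \|T_{\partial_if}u^i\|_{(s-1)}\lesssim\|f\|_\infty\|u\|_{(s)},\qquad \|u\|_{(s)}\lesssim\|u\|_2+\|\omega\|_{(s-1)}.$$
For $E=\|u_0\|_2^2+\|b_0\|_2^2+\|\omega\|_{(s-1)}^2+\|g\|_{(s-1)}^2$, we get
$$E'+\|\partial_z\omega\|_{(s-1)}^2\lesssim\big(1+\|u\|_{W^{1,\infty}}+\|g\|_\infty\big)E .$$
This proves the bounds for $u$.

Now let $f$ be any smooth toroidal solution of $D_tf=Vf$. Since $Vf=f\cdot\nabla u_h$, (2.3) gives
$$\|Vf\|_{(s)}+\sum_{i=1,2}\|T_{\partial_if}u^i\|_{(s)}\lesssim\|f\|_{(s)}\|\nabla u_h\|_{(s)}\lesssim\|f\|_{(s)}\|\partial_zu\|_{(s)} .$$
For the vertical component, apply (2.7) to $v=\Delta_ju^z$ and the toroidal field $S_{j-1}\partial_zf$. Summing in $j$ gives
$$\|T_{\partial_zf}u^z\|_{(s)}\lesssim\|f\|_{H^2}\|u\|_{(s)}^{1/2}\|\partial_zu\|_{(s)}^{1/2}.$$
Therefore

$$\frac d{dt}\|f\|_{(s)}^2\lesssim\big(\|u\|_{W^{1,\infty}}+\|u\|_{(s)}+\|\partial_zu\|_{(s)}\big)\|f\|_{(s)}^2 . \tag{5.4}$$

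Taking $f=b$ finishes the proof. ∎

With $s=3$, Proposition 5.2 shows that all smooth admissible data have global smooth solutions.

## 6. Stability, and proofs of Theorems A and B

We use two results of DiPerna and Lions [DL]. Let $v\in L^1(0,T;H^1)$ be divergence free.

- The field $v$ has a measure-preserving flow. For $c\in L^1_tL^\infty$, the equation $\partial_tf+v\cdot\nabla f=cf$ has a unique solution in $L^\infty_tL^2$ for each $L^2$ datum, and it is given by integration along the flow.
- If smooth divergence-free fields converge to $v$ in $L^1_tL^2$, and scalar data converge in $L^4$, then the transported scalars converge in $C([0,T];L^4_{\rm loc})$.

We also use the inequality

$$|F(x)-F(x')|\lesssim|x-x'|\big(\mathcal M\nabla F(x)+\mathcal M\nabla F(x')\big), \tag{6.1}$$

valid for $F\in H^1$ and $x,x'$ outside a null set. Here $\mathcal M$ is the Hardy–Littlewood maximal operator.

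**Proposition 6.1.** *Let $(u,b)$ be a smooth solution with datum of size at most $K$. Let $(\tilde u,\tilde b)$ be any solution with $\tilde g_0\in L^2$ and $\|\tilde V\|_{L^1_tL^\infty}\le K$. Put $\delta=\|\tilde u_0-u_0\|_2+\|\tilde g_0-g_0\|_2$. Then $\sup_{t\le T}\|\tilde u-u\|_2\to0$ as $\delta\to0$, at a rate depending only on $K,T,\sigma$.*

*Proof.* Let $\tilde X$ be the flow of $\tilde u$. It preserves the angle and satisfies (3.3) with constant $e^K$. The induction equation gives $\tilde\rho(t,\tilde X)=\tilde\rho_0$, so $\tilde g\in L^\infty_tL^2$. Consequently $\partial_t\tilde u\in L^2_tH^{-1}$, which justifies the energy estimate below.

Put $w=\tilde u-u$. Define
$$\zeta(t,a)=m(a)^{-1/2}|\tilde R-R|+|\tilde Z-Z|,\qquad \mathcal Q(t)=\int\zeta^2|g_0|^2da .$$
Then $|\tilde X-X|\le\zeta$. We will use $\|w^r/r\|_2\le\|\nabla w_h\|_2=\|\partial_zw\|_2$.

**The velocities.** With $\phi=x_h\cdot w_h$,
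$$\frac12\frac d{dt}\|w\|_2^2+\|\partial_zw\|_2^2=-\int(w\cdot\nabla u)\cdot w-\int(\tilde\rho-\rho)\phi .$$
By (2.3), (4.6) and (2.7), the first term on the right is at most
$$\alpha\|w\|_2^2+\int|\omega||w^r||w^z|\le\alpha\|w\|_2^2+C\|\partial_z\omega\|_2^{1/2}\|\partial_zw\|_2\|w\|_2 .$$
For the second term, write
$$\int(\tilde\rho-\rho)\phi\,dx=\int(\tilde\rho_0-\rho_0)\phi(\tilde X)\,da+\int\rho_0\big(\phi(\tilde X)-\phi(X)\big)da .$$
The first integral is bounded by $C\delta\|w\|_2$, by (3.3) for $\tilde X$. In the second,
$$\phi(\tilde X)-\phi(X)=\tilde X_h\cdot\big(w_h(\tilde X)-w_h(X)\big)+(\tilde X-X)_h\cdot w_h(X).$$
By (3.3), (6.1) and $|w_h|\le r|\nabla w_h|$,
$$\rho_0|\phi(\tilde X)-\phi(X)|\le C|g_0|\,\zeta\,\big(\mathcal M\nabla w_h(\tilde X)+\mathcal M\nabla w_h(X)\big).$$
Both flows preserve measure, so the second integral is bounded by $C\mathcal Q^{1/2}\|\partial_zw\|_2$. Altogether,

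$$\frac d{dt}\|w\|_2^2+\|\partial_zw\|_2^2\le\alpha\|w\|_2^2+C\mathcal Q+C\delta^2 . \tag{6.2}$$

**The flows.** By Proposition 4.2 and (3.3),
$$
\begin{aligned}
|\partial_t(\tilde R-R)|&\le|w^r(\tilde X)|+\alpha\big(|\tilde R-R|+m(a)^{1/2}|\tilde Z-Z|\big),\\
|\partial_t(\tilde Z-Z)|&\le|w^z(\tilde X)|+\alpha\big(\zeta+|\tilde R-R|\,\ell(|\tilde R-R|)\big).
\end{aligned}
$$
The function $y\mapsto y\ell(y)$ is increasing and concave. Hence
$$|\partial_t\zeta|\le C\big(|w|+|w^r/r|\big)(\tilde X)+\alpha\,\zeta\ell(\zeta).$$
The measure $|g_0|^2da$ has density and total mass at most $C$, and $\ell(\zeta)\le2\ell(\zeta^2)$. Jensen's inequality therefore gives

$$\mathcal Q'\le C\big(\|w\|_2+\|\partial_zw\|_2\big)\mathcal Q^{1/2}+\alpha\,\mathcal Q\,\ell(\mathcal Q). \tag{6.3}$$

By (6.2) and (6.3), the quantity $\mathcal E=\|w\|_2^2+\mathcal Q$ satisfies
$$\mathcal E(t)\le C\delta^2+\int_0^t\alpha\,\mathcal E\,\ell(\mathcal E).$$
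Since $\int_0^1dy/(y\ell(y))=\infty$, Osgood's lemma finishes the proof. ∎

**Proof of Theorem B.** Call a sequence of smooth admissible data an *approximating sequence* for $(u_0,b_0)$ if it has bounded size, converges to $(u_0,b_0)$ in $L^2$, and satisfies $\Pi_0^n\to\Pi_0$ in $L^4$. Considering $r\le1$ and $r\ge1$ separately, we see that then $g_0^n\to g_0$ in $L^2$.

Such sequences exist. For $b_0$, cut off near the axis and near infinity, and then mollify in $(r,z)$. For $u_0$, convolve with a radial mollifier $\eta_\varepsilon$ supported in $|x|\le\varepsilon$. We only need to check that $\|(\eta_\varepsilon*f)/r\|_2\lesssim\|f/r\|_2$ for toroidal $f$. On $r\ge2\varepsilon$ this is immediate. On $r\le2\varepsilon$ the norm is at most
$$\|\nabla\eta_\varepsilon*(f\mathbf 1_{r\le3\varepsilon})\|_2\lesssim\varepsilon^{-1}\|f\mathbf 1_{r\le3\varepsilon}\|_2\lesssim\|f/r\|_2 .$$

Let $(u^n,b^n)$ be the global smooth solutions for any approximating sequence. By Propositions 3.1 and 6.1, $u^n$ converges in $C([0,T];L^2)$ to a field $u$. By lower semicontinuity, $u$ inherits the bounds of Proposition 3.1, (4.3) and (4.6).

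By [DL], $b^n=\Pi^nx^\perp$ converges in $C([0,T];L^4_{\rm loc})$. The fields $u^n$ are uniformly bounded, so for every $L>0$,
$$\int_{|x|>L+C}|b^n(t)|^2\le\Lambda^2\int_{|x|>L}|b_0^n|^2.$$
Thus $b^n$ also converges in $C([0,T];L^2)$. The limit $(u,b)$ is a solution.

If $(\tilde u,\tilde b)$ is another solution with the same datum, Proposition 6.1 gives $u^n\to\tilde u$. So $\tilde u=u$, and then $\tilde b=b$ by [DL]. ∎

The proof shows that every approximating sequence yields convergence in $C([0,T];L^2)$. By a diagonal argument,

$$\text{for }s>3/2,\text{ the solution map }\mathcal B_s\to C([0,T];L^2)\text{ is continuous.} \tag{6.4}$$

**Proof of Theorem A.** For $s\ge2$, $\mathcal B_s$ is the space of admissible pairs in $H^s\times H^s$, with an equivalent norm. Existence and uniqueness therefore follow from Theorem B. By mollifying the data, we see that the bounds of Proposition 5.2 hold for these solutions.

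Given a compact set of data in $H^s$, choose a weight $\varpi_j\to\infty$ for which $\|\cdot\|_{(s)}$ is bounded on that set. By Proposition 5.2, the high-frequency tails of the corresponding solutions are uniformly small in $L^\infty(0,T;H^s)$. Continuity in $L^2$, both in time and with respect to the data, therefore implies continuity in $H^s$. The statement about $b^\theta/r$ follows from (2.4). ∎

## 7. Sharpness

In this section, sizes are measured with $\sigma=3/4$.

### A thin jet produces a large deformation

**Lemma 7.1.** *Let $(\bar u_0,\bar b_0)$ be smooth and admissible, and let $T>0$. There are smooth, poloidal, divergence-free fields $v_\varepsilon$ that tend to $0$ in $H^s$ for every $s<2$, such that the flows for the data $(\bar u_0+v_\varepsilon,\bar b_0)$ satisfy*
$$L_\varepsilon:=\sup_{t\le T,\ r>0,\ z}\Big\|\frac{\partial(R,Z)}{\partial(r,z)}\Big\|\longrightarrow\infty\qquad(\varepsilon\to0).$$

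*Proof.* Choose a smooth axisymmetric $\eta\ge0$, supported in the unit ball, with $\int\eta=2\pi$. Set
$$\kappa=\varepsilon\log(1/\varepsilon),\qquad \Theta_0=\kappa\varepsilon^{-2}\eta(x_h/\varepsilon,z),\qquad v_\varepsilon=\mathcal K(\Theta_0x^\perp).$$
The field $\Theta_0x^\perp$ is $O(\kappa)$ in $L^{6/5}\cap L^2$ and $O(\kappa/\varepsilon)$ in $H^1$. Hence $\|v_\varepsilon\|_{H^s}\lesssim\kappa\varepsilon^{1-s}\to0$ for $1\le s<2$. In particular the data have bounded size, and all constants below are independent of $\varepsilon$.

Let $\Theta$ solve $(D_t-\partial_z^2)\Theta=0$ with datum $\Theta_0$. The remainder $\Omega-\Theta$ solves the equation for $\Omega$ in (2.1), with a datum independent of $\varepsilon$. The $L^2$ energy estimate and Sobolev embedding in $z$ give

$$\|\Omega-\Theta\|_{L^\infty_zL^2_h}\le\alpha. \tag{7.1}$$

The function $\Theta$ is nonnegative and has integral $2\pi\kappa$. It is supported in $r\le\Lambda\varepsilon$, because there is no radial diffusion. To see this, test its equation with $\varphi\big(r\exp(-\int_0^t\|V\|_\infty)\big)$, where $\varphi$ is bounded, nondecreasing and zero on $[0,\varepsilon]$.

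Testing with $\sqrt{1+z^2}$ and using $\|u\|_\infty\le C$ gives $\int|z|\Theta\,dx\le C\kappa$. So there is a fixed bounded interval $I$ such that

$$J(t,z):=\int_0^\infty\Theta\,r\,dr\quad\text{satisfies}\quad\int_IJ(t,z)\,dz\ge\kappa/2\qquad(0\le t\le T). \tag{7.2}$$

Let $r_0=\Lambda^2\varepsilon$. Write $(R,Z)$ for the trajectory starting at $(r_0,z)$, and $(0,Z^0)$ for the one starting at $(0,z)$. By (3.3), $\Lambda\varepsilon\le R\le\Lambda^3\varepsilon$. Then (2.3), (4.6) and (7.1) give
$$u^z(0,Z)-u^z(R,Z)=\int_0^R(r\Omega-\partial_zu^r)(r,Z)\,dr\ge J(t,Z)-\varepsilon\alpha .$$
Thus $\xi=Z^0-Z$ satisfies $\xi(0)=0$ and
$$\xi'\ge\beta\xi+J(t,Z)-\varepsilon\alpha,\qquad |\beta|\le\|\partial_zu\|_\infty .$$
Since $J\ge0$, we obtain

$$L_\varepsilon r_0\ge\xi(T,z)\ge C^{-1}\int_0^TJ\big(t,Z(t,r_0,z)\big)\,dt-C\varepsilon . \tag{7.3}$$

As $|Z-z|\le C$, there is a fixed bounded interval $I'$ whose image under $z\mapsto Z(t,r_0,z)$ always contains $I$. This map is $L_\varepsilon$-Lipschitz. By (7.2), $\int_{I'}J(t,Z)\,dz\ge\kappa/(2L_\varepsilon)$.

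Integrate (7.3) over $I'$ and use $L_\varepsilon\ge1$. The result is
$$L_\varepsilon^2\ge C^{-1}T\kappa/\varepsilon=C^{-1}T\log(1/\varepsilon).\qquad ∎$$

### Large deformation produces norm inflation

**Lemma 7.2.** *Let $(\bar u_0,\bar b_0)$ be smooth and admissible. Assume either $1\le s<2$, or $1/2\le s<1$ and $\bar b_0=0$. For all $T,\delta,M>0$, there is a smooth admissible datum at distance less than $\delta$ from $(\bar u_0,\bar b_0)$ in $\mathcal B_s$, whose solution satisfies $\sup_{t\le T}\|b(t)\|_{H^s}>M$.*

*Proof.* Choose $K$ so that the data of Lemma 7.1 have size at most $K-1$ for all small $\varepsilon$, and let $\Lambda=\Lambda(K,T,3/4)$. Fix a small $\varepsilon$, let $u$ be the corresponding velocity, and put $L=L_\varepsilon/(2\Lambda)$.

**The perturbation.** The matrix $\partial(R,Z)/\partial(r,z)$ has determinant $r/R\le\Lambda$. So at some time $t_*\le T$ and some point $a_*$ off the axis, its inverse transpose maps a unit vector $k\in\mathbb R^2$ to a vector of length greater than $L$.

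Choose an axisymmetric $\Phi_0\in C_c^\infty$ equal to $k\cdot(r,z)$ near the circle through $a_*$. Choose a toroidal $B_0\in C_c^\infty$ with $\|B_0\|_2=1$. Let $\Phi$ and $B$ solve $D_t\Phi=0$ and $D_tB=VB$ with these data. If $B_0$ is supported close enough to that circle, then
$$|\nabla\Phi_0|=1\ \text{ on }\operatorname{supp}B_0,\qquad |\nabla\Phi(t_*)|\ge L\ \text{ on }\operatorname{supp}B(t_*).$$

Consider the data
$$u_0^n=\bar u_0+v_\varepsilon,\qquad b_0^n=\bar b_0+c\,n^{-s}B_0\cos(n\Phi_0).$$
Interpolation between $L^2$ and $H^2$ bounds $\limsup_n n^{-s}\|B_0\cos(n\Phi_0)\|_{H^s}$ by an absolute constant. The weighted $L^4$ and $L^\infty$ norms of the perturbation tend to zero. Take $c$ to be a small absolute multiple of $\delta$. Then, for small $\varepsilon$ and all sufficiently large $n$, these data lie within $\delta$ of $(\bar u_0,\bar b_0)$ and have size at most $K$.

**Convergence of the velocities.** The fields $g_0^n$ are bounded in $H^1$ as $n\to\infty$. This is clear for $s\ge1$. If $\bar b_0=0$, then $\|g_0^n\|_{H^1}=O(n^{1-2s})$, which is bounded for $s\ge1/2$.

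Hence the bounds of Proposition 5.1 hold for $u^n$, uniformly in $n$. By Proposition 6.1 and interpolation, $u^n\to u$ in $C([0,T];H^1)$.

Let $\Phi^n$ be the transport of $\Phi_0$ by $u^n$. Let $B^n$ and $\bar b^n$ solve the induction equation with velocity $u^n$ and data $B_0$ and $\bar b_0$. Then
$$b^n=\bar b^n+c\,n^{-s}f_n,\qquad f_n=B^n\cos(n\Phi^n).$$
By (5.4), $\bar b^n$ is bounded in $H^2$. Also
$$(\partial_t+u^n\cdot\nabla)(\Phi^n-\Phi)=(u-u^n)\cdot\nabla\Phi ,$$
and $\nabla u^n$ is bounded in $L^1_tL^\infty$, so $\Phi^n\to\Phi$ in $C_tH^1$. Similarly $B^n\to B$ in $C_tL^2$.

**The lower bound.** Work at time $t_*$. By (3.3),
$$\|B\|_2\le\Lambda,\qquad \|f_n\|_2\ge\Lambda^{-1}\|B_0\cos(n\Phi_0)\|_2\longrightarrow\frac1{\sqrt2\,\Lambda}.$$
Near $\operatorname{supp}B$ put $\Xi=\nabla\Phi/|\nabla\Phi|^2$, so that $|\Xi|\le1/L$ on $\operatorname{supp}B$. Since $B\,\Xi\cdot\nabla\Phi^n\to B$ in $L^2$,
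$$f_n=n^{-1}\sum_i\partial_i\big(\Xi^iB\sin(n\Phi^n)\big)+o(1)\quad\text{in }L^2 .$$

Let $\lambda=L/(4\Lambda^2)$. The part of $f_n$ with frequencies at most $\lambda n$ has $L^2$ norm at most
$$\lambda\Lambda/L+o(1)=1/(4\Lambda)+o(1).$$
The remaining part therefore has $L^2$ norm at least $1/(4\Lambda)$ for large $n$. The part of $\bar b^n$ with frequencies above $\lambda n$ tends to zero in $H^s$, because $s<2$. Hence
$$\liminf_{n\to\infty}\|b^n(t_*)\|_{H^s}\ge\frac c{4\Lambda}\Big(\frac{L_\varepsilon}{8\Lambda^3}\Big)^s .$$
Here $c$ and $\Lambda$ do not depend on $\varepsilon$. By Lemma 7.1, the right side exceeds $M$ when $\varepsilon$ is small. ∎

**Proof of Theorem C.** Part 1 is Lemma 7.2 with $(\bar u_0,\bar b_0)=0$.

For part 2, let $\mathcal F_N\subset\mathcal B_s$ be the set of data for which $\sup_{t\le1/N}\|b(t)\|_{H^s}\le N$. It is closed, by (6.4) and lower semicontinuity of the $H^s$ norm. It has empty interior, by Lemma 7.2 and the density of smooth data. By Baire's theorem, the complement of $\bigcup_N\mathcal F_N$ is a dense $G_\delta$ set.

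Since $b\in C_tL^2$, the supremum and the essential supremum of $\|b(t)\|_{H^s}$ over an interval coincide. Thus every datum in this complement has $b\notin L^\infty(0,T;H^s)$ for all $T>0$. ∎
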